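\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Jac}{Jac}

\title[Counterexamples to the real Jacobian conjecture]{The degree of a counterexample to the real Jacobian conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polynomial map $\R^2\to\R^2$ with nowhere vanishing Jacobian determinant need not be injective. The least degree of such a counterexample to the real Jacobian conjecture was known to lie between $7$ and $15$. In this paper, we construct a counterexample of degree $13$, and we prove that there is none of degree at most $9$. The degrees $10$, $11$ and $12$ remain undecided.
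\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Passing from local to global invertibility of polynomial maps is one of the oldest themes of affine geometry. Over the real numbers, it leads to the \emph{real Jacobian conjecture}: a polynomial map $F:=(p,q):\R^2\to\R^2$ whose Jacobian determinant $\Jac F$ has no zero is injective. Bia\l ynicki-Birula and Rosenlicht~\cite{BBR62} showed that injective polynomial maps $\R^n\to\R^n$ are surjective, so such an $F$ would be a diffeomorphism. Pinchuk~\cite{Pin94} disproved the conjecture in 1994. Since then, a recurring problem has been to find the least value $D$ of
\[
\deg F:=\max(\deg p,\deg q)
\]
among all counterexamples (see e.g.,~\cite{Kow26}).

The smallest of Pinchuk's maps has components of degrees $(10,25)$~\cite{Cam11}. Fernandes~\cite{Fer22} lowered these to $(10,15)$, and Braun and Fernandes~\cite{BF23} to $(9,15)$. In the opposite direction, Gwo\'zdziewicz proved the conjecture for cubic maps~\cite{Gwo01}, and for $\deg p\leq 5$, $\deg q\leq 6$~\cite{Gwo20}. A series of works that bound the degree of one component only (e.g.,~\cite{BO16}) was recently completed by Braun, Fernandes, Gwo\'zdziewicz and Or\'efice-Okamoto~\cite{BFGO26}: the conjecture holds if $\deg p\leq 6$, and it fails for a map with degrees $(7,29)$. Kowalczyk~\cite{Kow26} then excluded $\deg p=7$ when $\deg q$ is even and prime to $7$. Altogether, these results give $7\leq D\leq 15$.

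We improve both bounds. Our main result is the following.

\begin{theorem}\label{thm:upper}
There is a non-injective polynomial map $\R^2\to\R^2$ of degree $13$ whose Jacobian determinant is everywhere positive.
\end{theorem}

The second result proves the conjecture in the first three degrees not covered by~\cite{BFGO26}.

\begin{theorem}\label{thm:lower}
Every polynomial map $\R^2\to\R^2$ of degree at most $9$ with nowhere vanishing Jacobian determinant is injective.
\end{theorem}

\begin{corollary}
We have $10\leq D\leq 13$.
\end{corollary}

\begin{remark}
We do not determine the exact value of $D$. Note also that the map in Theorem~\ref{thm:upper} is a small deformation of an explicit one. It depends on two parameters, which we only require to be small enough.
\end{remark}

\subsection*{Strategy of the proofs and outline of the paper}
In \S\ref{sec:limit}, we map the plane to a family of cubic surfaces $X_\eta$ so that it misses two lines. A polynomial map on $X_\eta$ whose real critical points all lie on those lines then restricts to a local diffeomorphism of the plane that is not proper. We write down such a map on the singular surface $X_0$. As in Pinchuk's work, its Jacobian is controlled by a sum of squares (Proposition~\ref{prp:positive}), although the map is not built from his polynomials. In \S\ref{sec:deformation}, we deform the map to $X_\eta$, keep its critical points on the two lines, and use the Newton polygon of the Jacobian to prevent new ones from appearing at infinity. This proves Theorem~\ref{thm:upper}.

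In \S\ref{sec:infinity}, we express the number of preimages of a point as a sum of contributions from the components of the non-properness set. These are described by the dicritical series of Nguyen Van Chau~\cite{Cha03}. The formula is a variant, for the distance function, of the Euler characteristic count of S\c{e}kalski~\cite{Sek05} used in~\cite{BFGO26}. In \S\ref{sec:proof-lower}, we deduce that a counterexample of degree at most $9$ has two special asymptotic values, and that the preimage of the line through them cannot be drawn in the plane. This proves Theorem~\ref{thm:lower}.

\section{A polynomial map on a singular cubic surface}\label{sec:limit}

This section has two parts. We first introduce the surfaces, and then the limit map.

\subsection{The plane and the cubic surfaces}
For $0\leq\eta<1$, we set
\[
\varphi_\eta(u):=6(u^2-\eta^2)(u-1),\qquad X_\eta:=\{(a,b,u)\in\R^3~|~ab=\varphi_\eta(u)\}.
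\]
This is a Danielewski surface, and it is smooth if $\eta>0$. It contains the lines
\[
E_\eta:=\{b=0,~u=\eta\}\qquad\text{and}\qquad E'_\eta:=\{a=0,~u=-\eta\}.
\]
For $g,h\in\R[a,b,u]$, we define $\{g,h\}_\eta:=\det\big(\nabla(ab-\varphi_\eta),\nabla g,\nabla h\big)$. On the smooth part of $X_\eta$, this is the Jacobian determinant of $(g,h)$ with respect to an area form. Consider the map
\[
\iota_\eta:\R^2\to X_\eta,\qquad (x,y)\mapsto\big(6y(u-\eta),~x(u+\eta),~u\big),\quad\text{where } u=1+xy.
\]
It gives $a$, $b$, $u$ the degrees $3$, $3$, $2$ in $(x,y)$.

\begin{lemma}\label{lem:plane}
Let $0<\eta<1$, and assume that $\{g,h\}_\eta>0$ on $X_\eta\setminus(E_\eta\cup E'_\eta)$. Then $F:=(g,h)\circ\iota_\eta$ has positive Jacobian determinant and is not injective.
\end{lemma}

\begin{proof}
We have $\{u,a\}_\eta=a$, and the Jacobian determinant of $(u,a)\circ\iota_\eta$ is $a\circ\iota_\eta$. Since $u$ and $a$ generate the function field of $X_\eta$, we get $\Jac F=\{g,h\}_\eta\circ\iota_\eta$. The image of $\iota_\eta$ misses both lines, because $u=\pm\eta$ forces $xy\neq0$. Hence $\Jac F>0$.

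If $F$ were injective, it would be a homeomorphism of $\R^2$ by~\cite{BBR62}, and thus proper. However, $\iota_\eta$ tends to $(6,0,\eta)$ along the curve $xy=\eta-1+1/y$ as $y\to\infty$.
\end{proof}

We will mostly use the coordinates $(w,u,r)$, where
\[
s:=a+b,\qquad r:=a-b,\qquad w:=s+u-3.
\]
On $X_\eta$ we have $r^2=s^2-4\varphi_\eta$, and
\begin{equation}\label{eq:brackets}
\{u,w\}_\eta=r,\qquad\{u,r\}_\eta=s,\qquad\{w,r\}_\eta=s+2\varphi'_\eta.
\end{equation}
Therefore, any $P,Q\in\R[w,u]$ satisfy, on $X_\eta$,
\begin{equation}\label{eq:jacobian}
\{P,rQ\}_\eta=(s^2-4\varphi_\eta)(P_uQ_w-P_wQ_u)+Q\,\big(sP_u+(s+2\varphi'_\eta)P_w\big).
\end{equation}
The right-hand side is a polynomial in $(w,u)$, since $s=w+3-u$.

\begin{definition}\label{def:weight}
The \emph{weight} of $w^iu^jr^l$ is $(i+l,~2i+j+2l,~j+3l/2)$. The weight of a polynomial is the coordinate-wise maximum over its monomials. We set
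\[
\Theta:=1+w^6+w^6u^2+w^4u^6+u^6.
\]
\end{definition}

The Newton polygon of $\Theta$ is $\{0\leq i\leq 6,~0\leq j\leq 6,~2i+j\leq14\}$, and $|r|=O(1+|w|+|u|^{3/2})$ on $X_\eta$. It follows that
\begin{equation}\label{eq:domination}
\text{a polynomial of weight at most $(6,14,6)$ is $O(\Theta)$ on $X_\eta$, uniformly in $\eta$.}
\end{equation}

\subsection{The limit map}
From now on, we fix
\begin{align*}
P&:=w^4+4w^3-6u\,(w^3-4w^2+3w)+u^2(12w^3-5w^2+41w-18),\\
Q&:=w^3+w^2-3w+9-u\,(5w^2+8w-3)+u^2(12w^2-10w+3).
\end{align*}
Let $J\in\R[w,u]$ be the right-hand side of~\eqref{eq:jacobian} for $\eta=0$. Its coefficients are
\[
\begin{array}{c|rrrrrrr}
&1&u&u^2&u^3&u^4&u^5&u^6\\\hline
w^6&192&-384&288&0&0&0&0\\
w^5&1152&-2112&2856&-5520&4320&0&0\\
w^4&1728&-1344&4236&-16632&30744&-37728&22464\\
w^3&0&4032&-9672&26970&-54004&60168&-28800\\
w^2&0&-1728&5292&-4074&16930&-30932&9168\\
w&0&0&-9288&-690&7281&-580&3456\\
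1&0&0&6480&-10278&12345&-4293&1692
\end{array}
\]

\begin{proposition}\label{prp:positive}
There is a constant $c>0$ such that, for all $(w,u)\in\R^2$,
\[
J\geq c\,\big(w^4(w+3)^2+u^2w^6+u^2(1+u^4)(1+w^4)\big).
\]
\end{proposition}

\begin{proof}
Comparing coefficients gives the identity
\begin{equation}\label{eq:sos}
8J=384\,S_1^2+12\,u^2S_2^2+u^2\,v\,H(2u-1)\,v^{\top},\qquad v:=(w^2,w,1),
\end{equation}
where
\begin{align*}
S_1&:=2(1-u)w^3+(6-5u+8u^2-12u^3)w^2+8u(1-u)^2w-3u(1-u^2),\\
S_2&:=8w^3+(15-70u+84u^2)w^2-16(1-3u+3u^2)w-16u(1+u),
\end{align*}
and $H(t)$ is the symmetric matrix with entries
\begin{align*}
H_{11}&=9252-2760t+9228t^2-936t^3+2484t^4,\\
H_{12}&=13172-4568t-2536t^2-780t^3-1872t^4,\\
H_{13}&=-12000-8000t^2,\\
H_{22}&=42288-20252t-17544t^2+6892t^3+5064t^4,\\
H_{23}&=-29525+10392t+13131t^2+862t^3-288t^4,\\
H_{33}&=28299-3243t+13095t^2-3309t^3+438t^4.
\end{align*}
The coefficients of $1,t,\dots,t^{12}$ in $10^{-9}\det H(t)$, rounded to one decimal, are
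\begin{gather*}
1341.0,\quad-1428.4,\quad5036.5,\quad-5126.9,\quad4820.8,\quad-2129.6,\quad1207.9,\\
-338.7,\quad-303.8,\quad115.7,\quad88.7,\quad-24.6,\quad3.8.
\end{gather*}
Thus, for $t\geq0$, this polynomial is bounded from below by
\begin{align*}
&(1340-1429t+400t^2)+t^2(4636-5127t+1500t^2)+t^4(3320-2130t+350t^2)\\
&\quad+t^6(347-339t+115t^3)+t^6(510-304t^2+46t^4)+t^{10}(42-24.7t+3.7t^2).
\end{align*}
The cubic in parentheses is positive since $t^3\geq3t-2$. The other parentheses are quadratics in $t$ or $t^2$ with negative discriminant. For $t<0$, only the terms in $t^8$ and $t^9$ are negative, and we have $304t^8\leq1207t^6+88t^{10}$ and $116|t|^9\leq338|t|^7+24|t|^{11}$.

So $H(t)/(1+t^4)$ is invertible for all $t\in\R\cup\{\infty\}$. The leading principal minors of $H(0)$ are positive. Hence this matrix is uniformly positive definite, and the last term of~\eqref{eq:sos} is at least a positive multiple of $u^2(1+u^4)(1+w^4)$. Finally, both $u(S_2-8w^3)$ and $S_1-2w^2(w+3)+2uw^3$ are combinations of monomials $w^iu^j$ with $i\leq2$ and $1\leq j\leq3$. The result follows.
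\end{proof}

The two zeros $(w,u)=(-3,0)$ and $(0,0)$ of $J$ correspond to three points of $X_0$:
\[
O:=(0,0,0),\qquad C:=(3,0,0),\qquad C':=(0,3,0).
\]
A first perturbation makes the zeros at $C$ and $C'$ non-degenerate. We set
\[
p:=P+\tau\big(2(w+3)^3-9(w+3)^2\big),\qquad q:=rQ,
\]
and we let $J_\tau\in\R[w,u]$ be the right-hand side of~\eqref{eq:jacobian} for $\{p,q\}_0$.

\begin{lemma}\label{lem:tau}
For small $\tau>0$, the Hessian of $J_\tau$ at $(0,0)$ is positive definite, and $J_\tau/\Theta$ is bounded from below by a positive constant outside any neighborhood of $\{(-3,0),(0,0)\}$.
\end{lemma}

\begin{proof}
We have $J_\tau=J-6\tau w(w+3)K$, where $K:=(s^2-4\varphi_0)Q_u-(s+2\varphi_0')Q$. This polynomial has weight at most $(4,10,4)$, and $K(w,0)=-6w(w+1)(w+3)^2$. We compare $J_\tau-J$ with the bound of Proposition~\ref{prp:positive}. Near $(-3,0)$, the polynomial $w(w+3)K$ is $O((w+3)^2+u^2)$, and thus $O(J)$. Near $(0,0)$, we have
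\[
-6w(w+3)K=972w^2+O(|w|^3+|uw|)\geq w^2-O(u^2),
\]
whereas $J\geq cu^2$. Away from the two points, $w(w+3)K=O(\Theta)$ and $\Theta=O(J)$.
\end{proof}

We fix such a $\tau<1$. In the rest of this section and in the next one, subscripts $a$, $b$, $u$ applied to $p$, $q$ and their deformations denote partial derivatives in the coordinates $(a,b,u)$. On the line $E_0$, where $w=a-3$, a direct computation gives
\begin{equation}\label{eq:line}
\begin{aligned}
p_a&=aw(4w+6\tau),&\qquad p_u&=w\,(-2w^2+36w-18+6\tau a),\\
q_a&=4aw^2,&\qquad q_u&=-2a^2w.
\end{aligned}
\end{equation}
Exchanging $a$ and $b$ fixes $p$ and changes the sign of $q$, which gives the corresponding formulas on $E_0'$. At the point $O$, we have
\begin{equation}\label{eq:node}
p=p(O)+432u+(\text{order}\geq2),\qquad q=18(a^2-b^2)+(\text{order}\geq3).
\end{equation}
Consequently, $\{p,q\}_0=15552\,(a^2+b^2)+(\text{order}\geq3)$ there.

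\section{Deformation of the critical points}\label{sec:deformation}

This section is devoted to the proof of Theorem~\ref{thm:upper}. For $\eta>0$, the singular point $O$ splits into two critical points, and we must place one on each line. We look for deformations of the form
\begin{align*}
\tilde p&:=p+\lambda_1s+\lambda_2s^2+\lambda_3r+\lambda_4rw,\\
\tilde q&:=q+\chi,\qquad \chi\in V:=\operatorname{span}\{a,\,b,\,au,\,bu,\,as,\,bs,\,asu,\,bsu\}.
\end{align*}

\begin{lemma}\label{lem:four-points}
There are $\lambda$ and $\chi$, analytic in $\eta$ and vanishing at $\eta=0$, such that for small $\eta>0$ the differentials of $\tilde p_{|X_\eta}$ and $\tilde q_{|X_\eta}$ both vanish at four points
\[
O_\eta=(\alpha_0,0,\eta),\quad C_\eta=(\alpha_1,0,\eta),\quad O'_\eta=(0,\beta_0,-\eta),\quad C'_\eta=(0,\beta_1,-\eta).
\]
Here $\alpha_i,\beta_i$ are analytic in $\eta$, with $\alpha_0,\beta_0=O(\eta^2)$ and $\alpha_1,\beta_1=3+O(\eta)$.
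\end{lemma}

\begin{proof}
For $\eta>0$, a function $g_{|X_\eta}$ is critical at a point of $E_\eta$ if and only if
\[
g_a=0\qquad\text{and}\qquad Ng:=a\,g_u+\varphi'_\eta(\eta)\,g_b=0.
\]
On $E'_\eta$, the conditions are $g_b=0$ and $b\,g_u+\varphi_\eta'(-\eta)\,g_a=0$.

\textbf{Part 1.} We first find $\lambda$. By~\eqref{eq:line}, for $\eta=\lambda=0$ the polynomial $N\tilde p(a,0,\eta)$ has simple roots at $a=0$ and $a=3$. They extend to analytic functions $\alpha_0,\alpha_1$ of $(\eta,\lambda)$, and we define $\beta_0,\beta_1$ similarly on $E'_\eta$. It remains to solve
\[
\tilde p_a(\alpha_i,0,\eta)=\tilde p_b(0,\beta_i,-\eta)=0,\qquad i=0,1.
\]
These equations hold at $\eta=\lambda=0$. For $\eta=0$, we have $\alpha_0=0$ and $\alpha_1=3+\lambda_4/(6-6\tau)+O(|\lambda|^2)$. Since $p_{aa}(C)=18\tau$, the linear parts in $\lambda$ of the four equations are
\[
\lambda_1\pm(\lambda_3-3\lambda_4)\qquad\text{and}\qquad\lambda_1+6\lambda_2\pm\Big(\lambda_3+\frac{3}{1-\tau}\lambda_4\Big).
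\]
They are independent, so the implicit function theorem gives $\lambda=O(\eta)$. Then $N\tilde p(0,0,\eta)=\varphi_\eta'(\eta)\,\tilde p_b(0,0,\eta)=O(\eta^2)$ by~\eqref{eq:node}. Hence $\alpha_0=O(\eta^2)$, and likewise for $\beta_0$.

\textbf{Part 2.} Now, we find $\chi$. Being critical at the four points amounts to eight linear conditions on $g$. Those at $O_\eta$ and $O'_\eta$ are the vanishing of
\[
g_a(O_\eta),\quad g_b(O'_\eta),\quad \Big(g_a+\frac{\beta_0}{\varphi'_\eta(-\eta)}g_u\Big)(O'_\eta),\quad\Big(g_b+\frac{\alpha_0}{\varphi'_\eta(\eta)}g_u\Big)(O_\eta).
\]
Both quotients are analytic in $\eta$, and are $O(\eta)$. Subtract the first two functionals from the last two, respectively, and divide the differences by $2\eta$. We obtain eight functionals that are analytic at $\eta=0$. For functions with $g_u(O)=0$, such as $q$ and the elements of $V$, their values at $\eta=0$ are, up to non-zero factors,
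\[
g_a(O),\quad g_b(O),\quad g_{au}(O),\quad g_{bu}(O),\quad g_a(C),\quad g_u(C),\quad g_b(C'),\quad g_u(C').
\]
All of them vanish on $q$ by~\eqref{eq:line} and~\eqref{eq:node}. The first four are dual to $a,b,au,bu$ and vanish on $as,asu,bs,bsu$. On the latter polynomials, the last four have the diagonal matrix with entries $6,9,6,9$. So the system for $\chi\in V$ is invertible for small $\eta$, and its solution vanishes at $\eta=0$.
\end{proof}

\begin{proposition}\label{prp:deformed}
For small $\eta>0$, the function $\tilde J:=\{\tilde p,\tilde q\}_\eta$ is positive on $X_\eta\setminus\{O_\eta,O'_\eta,C_\eta,C'_\eta\}$.
\end{proposition}

\begin{proof}
Note that $\tilde J_{|X_\eta}$ vanishes to order two at the four points, because both differentials vanish there. We consider three regions of $\R^3$ that do not depend on $\eta$.

\textbf{Near $C$ and $C'$.} The surfaces $X_\eta$ are graphs over a fixed disc, with coordinates $(a,u)$ near $C$ and $(b,u)$ near $C'$. By Lemma~\ref{lem:tau}, we can choose this disc so that $\tilde J$ is strictly convex on it for all small $\eta$. Hence $\tilde J$ is positive there, except at its critical point $C_\eta$ or $C'_\eta$.

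\textbf{Near $O$.} We use the coordinates $u$ and
\[
a':=a-\frac{\alpha_0}{2\eta}(\eta+u),\qquad b':=b-\frac{\beta_0}{2\eta}(\eta-u).
\]
They are analytic in $\eta$, reduce to $a,b$ at $\eta=0$, and vanish at both $O_\eta$ and $O'_\eta$. For $a'=b'=\eta=0$, the equation of $X_\eta$ has a double zero at $u=0$. By the Weierstrass division theorem, in a neighborhood of the origin we have
\[
\tilde J=g(a',b',\eta)+u\,h(a',b',\eta)\quad\text{on }X_\eta,
\]
with $g$ and $h$ analytic. Moreover, $X_\eta$ is there a double cover of the $(a',b')$-plane.

For $\eta>0$, the fiber over $a'=b'=0$ consists of the two distinct points $O_\eta$ and $O_\eta'$, so $(a',b')$ are local coordinates at each of them. The vanishing of $\tilde J$ at these points gives $g\pm\eta h=0$ at $a'=b'=0$, so $g=h=0$ there. The vanishing of its differential then gives $dg\pm\eta\,dh=0$, so $dg=dh=0$ there. By continuity, the same holds for $\eta=0$.

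Thus $\tilde J$ is a quadratic form in $(a',b')$ whose coefficients are continuous in $(a',b',u,\eta)$. By~\eqref{eq:node}, at the origin this form is $15552\,(a'^2+b'^2)$. Hence, in a fixed neighborhood of $O$, we get $\tilde J>0$ unless $a'=b'=0$.

\textbf{Away from $O$, $C$ and $C'$.} Here $(w,u)$ stays outside a fixed neighborhood of $\{(-3,0),(0,0)\}$ for small $\eta$. By Lemma~\ref{lem:tau}, it is enough to show that $\tilde J-J_\tau(w,u)=O(\eta\,\Theta)$ on $X_\eta$.

By~\eqref{eq:brackets}, the weight of a bracket is at most $(0,-1,1/2)$ plus the sum of the weights of its arguments. The weights of $p$ and $q$ are $(4,8,2)$ and $(4,8,7/2)$. Those of $\tilde p-p$ and $\chi$ are at most $(2,4,2)$ and $(2,5,7/2)$, and their coefficients are $O(\eta)$. So $\tilde J-\{p,q\}_\eta$ has weight at most $(6,12,6)$, with coefficients $O(\eta)$. Next, \eqref{eq:jacobian} shows that
\[
\{p,q\}_\eta-J_\tau=24\eta^2(u-1)W-12\eta^2\,Q\,\partial_wp,
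\]
where $W$ is the Jacobian determinant of $(p,Q)$ in the variables $(u,w)$. This has weight at most $(6,12,4)$. We conclude using~\eqref{eq:domination}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $F:=(\tilde p,\tilde q)\circ\iota_\eta$ for small $\eta>0$. The four points of Lemma~\ref{lem:four-points} lie on $E_\eta\cup E'_\eta$. Hence Proposition~\ref{prp:deformed} and Lemma~\ref{lem:plane} show that $\Jac F>0$ and that $F$ is not injective. The functions $w$, $r$, $u$ have degrees $3$, $3$, $2$ in $(x,y)$. The terms of highest degree in $\tilde p$ and $\tilde q$ are therefore $12u^2w^3$ and $12u^2w^2r$, and $\deg F=13$.
\end{proof}

\section{Counting preimages from branches at infinity}\label{sec:infinity}

In this section and the next one, $F=(p,q)$ is a polynomial map of degree $d\leq9$ with $\Jac F>0$. We choose coordinates so that its homogeneous part of degree $d$ does not vanish at $(0,1)$. We write $n(z):=\#F^{-1}(z)$ for $z\in\R^2$.

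\subsection{Dicritical series}\label{sub:dicritical}
We start with standard consequences of the Newton--Puiseux algorithm (cf.~\cite{Cha03}).

\begin{definition}
Let $\theta<1$ be rational, and let $\psi(x)$ be a finite complex combination of powers $x^e$ with rational $e\in(\theta,1]$. We say that $T:=\psi(x)+\sigma x^\theta$ is a \emph{dicritical series} if $F(x,\psi(x)+\sigma x^\theta)$ tends, as $x\to\infty$, to a non-constant polynomial map in $\sigma$. Series with conjugate $\psi$ are identified.

Let $k$ be the least common denominator of the exponents of $\psi$, and let $km$ be that of these exponents together with $\theta$. The above limit has the form $\Gamma(\sigma^m)$, where $\Gamma:\C\to\C^2$ is polynomial. We set $\delta:=\deg\Gamma$ and $\omega:=\delta m$.
\end{definition}

A branch at infinity along which $F$ is bounded has an expansion $y=\psi(x)+\sigma x^\theta+\cdots$ for exactly one $T$. We say that it \emph{belongs to} $T$, with \emph{parameter} $\zeta:=\sigma^m$. Along it, $F$ tends to $\Gamma(\zeta)$. If $g$ is a polynomial with $g\circ\Gamma\not\equiv0$, the number of Puiseux roots of $g\circ F$ that start with $\psi+\sigma x^\theta$ is the multiplicity of $\sigma$ as a root of $g(\Gamma(\sigma^m))$. Therefore, the number of branches of $g\circ F=0$ with parameter $\zeta$ is at most the multiplicity of $\zeta$ in $g\circ\Gamma$ if $\zeta\neq0$, and at most $m$ times this multiplicity if $\zeta=0$.

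Let $\ell$ be a generic affine function whose zero line meets $F(\R^2)$. Then $\ell\circ F$ has $d$ Puiseux roots $y_j(x)$, all of degree at most one. For each of the $k$ conjugates of $\psi$, exactly $\omega$ roots agree with it up to $O(x^\theta)$. Since $F$ is not constant on the curve $\ell\circ F=0$, some root belongs to no dicritical series. Thus
\begin{equation}\label{eq:mass}
\sum_T k\omega\leq d-1\leq8.
\end{equation}
Substituting $T$ into the factorization of $\ell\circ F$, we also get
\begin{equation}\label{eq:balance}
\sum_{j=1}^d\max\big(\theta,~\deg(y_j-\psi)\big)=0.
\end{equation}

We call $T$ \emph{real} if some real branch belongs to it. The parameters of such branches form a real line $R_T\subset\C$ through $0$, and $\Gamma(R_T)\subset\R^2$. Near $\zeta\in R_T$, with $\zeta\neq0$ if $m>1$, the series gives a real chart $(\varepsilon,\sigma)$ with $x=\pm\varepsilon^{-km}$. In it, $F$ is polynomial, restricts to $\Gamma$ on $\varepsilon=0$, and has Jacobian determinant a non-zero constant times $\varepsilon^{-km(1+\theta)-1}\Jac F$.

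We say that $T$ is \emph{unfolded} if $km(1+\theta)$ is odd, and \emph{folded} otherwise. Assume that $\Gamma'(\zeta)\neq0$. In the unfolded case, $F$ is a local homeomorphism in the chart. In the folded case, $F$ maps both half-neighborhoods homeomorphically to the same side of $\Gamma$. If $m=1$, the chart is global, so this side is always to the left or always to the right of $\Gamma'$.

\begin{lemma}\label{lem:list}
Let $T$ be a real dicritical series with $\omega\geq3$. Then either $\delta=1$, or $(\delta,m)=(3,1)$ and $T$ is unfolded. If moreover $k=1$, then $\omega=3$, $\theta\leq-4/3$, and $T$ is unfolded.
\end{lemma}

\begin{proof}
By~\eqref{eq:mass}, we have $k\leq2$. We will use that $F$ is not constant on any real curve. In particular, it is unbounded on every real line and every real parabola.

Assume that $k=2$, and let $e>\theta$ be the degree of the difference of the two conjugates of $\psi$. It is half of an odd integer. Equation~\eqref{eq:balance} gives $\theta+e\geq2-9/\omega\geq-1$, so $e=1/2$. If $\theta\geq-1$, then $\psi=c_1x+c_2x^{1/2}+c_3+c_4x^{-1/2}$, and $F$ is bounded on the real parabola $(y-c_1x-c_3)^2=c_2^2x+2c_2c_4$. Hence $\theta<-1$, which forces $\omega=3$ and $\theta\geq-3/2$. If $\delta\neq1$, we get $(\delta,m,\theta)=(3,1,-3/2)$, and $T$ is unfolded.

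Assume now that $k=1$. We have $\theta<-1$, as otherwise $F$ is bounded on the line $y=\psi(x)$. Equation~\eqref{eq:balance} gives $\omega|\theta|\leq9-\omega$. So $(\delta,m,\theta)$ is one of
\[
(3,1,-2),\qquad(1,3,-4/3),\qquad(1,3,-5/3),\qquad(1,4,-5/4).
\]
The first two are unfolded, and it remains to exclude the last two. After an affine change of coordinates, $\psi=\rho/x$, and $\rho\neq0$ since $F$ is unbounded on $y=0$. Put $t:=xy-\rho$ and write $F=\sum_ix^iF_i(t)$. We have $i+2\deg F_i\leq9$. For $i>0$, the order of $F_i$ at $t=0$ is at least $i/|1+\theta|$. For $i<0$, the term $x^iF_i$ is divisible by $y^{-i}$. In the variables $(x,t)$, we have $\Jac F=x(p_xq_t-p_tq_x)$.

If $\theta=-5/3$, a linear change of the target gives $p=x^2t^3+O(x)$ and $q=xg(t)+O(1)$. Then $\Jac F=x^3(2t^3g'-3t^2g)+O(x^2)$. Positivity forces $2tg'=3g$, and so $g=0$. Hence $q$ is constant on the line $y=0$. On this line $p$ is quadratic, so it has a critical point, where $\Jac F=0$.

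If $\theta=-5/4$, we similarly get $p=xt^4+O(1)$ and $q=h(t)+g(t)/x+O(x^{-2})$. Then $\Jac F=xt^4h'+O(1)$, so $h$ is constant, and $\Jac F$ tends to $(t^4g)'$ as $x\to\infty$. Thus $t^4g$ is monotone. It vanishes at $0$ and at $-\rho$, so $g=0$. Then $y^2$ divides $q-h$, and $\Jac F$ vanishes on $y=0$.
\end{proof}

\subsection{The contribution of a dicritical series}
Let $z\in\R^2$ be generic, and let $T$ be real. For $\zeta\in R_T$, we let $\beta(\zeta)$ be the number of real branches of the curve $|F-z|^2=|\Gamma(\zeta)-z|^2$ that belong to $T$ and have parameter $\zeta$. By \S\ref{sub:dicritical}, we have $\beta(\zeta)=1$ except possibly in three cases: $\zeta=0$ and $m>1$, or $\Gamma'(\zeta)=0$, or $\zeta$ is a \emph{foot} of $z$. The last term means that $\Gamma'(\zeta)$ is non-zero and orthogonal to $\Gamma(\zeta)-z$. At a foot, $\beta=1$ if $T$ is unfolded. If $T$ is folded, then $\beta=2$ when the circle lies locally on the side of the fold, and $\beta=0$ otherwise. We define
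\[
c_T(z):=-1+\sum_{\zeta\in R_T}\big(\beta(\zeta)-1\big).
\]

\begin{lemma}\label{lem:euler}
For generic $z\in\R^2$, we have $n(z)=1+\sum_Tc_T(z)$, where $T$ runs over the real dicritical series.
\end{lemma}

\begin{proof}
Let $\chi_c$ be the Euler characteristic with compact supports. For $\varrho>0$, the curve $|F-z|=\varrho$ is smooth, so its $\chi_c$ is minus its number of real branches at infinity. Each of these belongs to a real dicritical series. Integrating over $\varrho\geq0$ with respect to $\chi_c$ gives
\[
1=\chi_c(\R^2)=n(z)-\sum_T\int_{R_T}\beta\,d\chi_c=n(z)-\sum_Tc_T(z).\qedhere
\]
\end{proof}

Suppose that $\Gamma(R_T)$ is contained in a line $L$, and let $A\in L$. Let $U\subset\R^2$ be the set where $|x|>\kappa_1$ and $|y-\psi(x)|<\kappa_2|x|^\theta$ for some conjugate of $\psi$. We choose $\kappa_2$ and then $\kappa_1$ large, so that $F(\partial U)$ avoids a small disc centered at $A$. Then $F_{|U}$ is proper over each of the two open half-discs cut out by $L$, and hence is a finite covering there. We denote the numbers of sheets by $n^+_T(A)$ and $n^-_T(A)$. They have the following properties.
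\begin{enumerate}
\item[(i)] An arc leaving $A$ into the side $\pm$ of $L$ lifts to exactly $n_T^\pm(A)$ half-branches belonging to $T$. So a smooth curve transversal to $L$ at $A$ has $(n^+_T(A)+n^-_T(A))/2$ real branches in $T$ over $A$.
\item[(ii)] The difference $n_T^+(A)-n_T^-(A)$ does not depend on $A\in L$. Indeed, for $A'\in L$ near $A$, we have $n^\pm_T(A)=n_T^\pm(A')+\#(U\cap F^{-1}(A'))$. This difference is zero if $T$ is unfolded.
\end{enumerate}
The sets $U$ of distinct series can be taken disjoint, so their sheets are distinct.

\begin{definition}
A real dicritical series $T$ is \emph{heavy} if $c_T(z)>0$ for some generic $z$.
\end{definition}

\begin{proposition}\label{prp:heavy}
If $T$ is heavy, then $\omega\geq3$ and $\Gamma(R_T)$ is a line $L$. Moreover, there is a point $A\in L$ such that $n_T^\pm(A)=c_T(z)+2$ for all generic $z$ on the side $\pm$ of $L$.
\end{proposition}

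\begin{proof}
Assume first that $\delta=1$. We take $A:=\Gamma(0)$ and write $n^\pm:=n_T^\pm(A)$. By (i), we have $\beta(0)=(n^++n^-)/2$. There is exactly one foot, and its image $A'$ satisfies $n^+_T(A')+n_T^-(A')=2$. For $z$ on the side $\pm$, properties (i) and (ii) give $\beta=n_T^\pm(A')=1\pm(n^+-n^-)/2$ at this foot. Hence $c_T(z)=n^\pm-2$. If $m=1$, then $n^++n^-=2$. If $m=2$, then $2k\theta$ is odd, so $T$ is unfolded and $n^+=n^-=\beta(0)\leq2$. In both cases $T$ is not heavy. Thus $\omega=m\geq3$.

Assume now that $\delta\geq2$. By Lemma~\ref{lem:list}, we have $m=1$ and $\delta\leq3$, and $\delta=2$ if $T$ is folded.

Suppose that $T$ is folded. If $\Gamma(R_T)$ is a parabola, then $z$ has one foot or three. In the latter case, the circle lies locally inside the parabola at two of the feet, and outside at the third. So $\sum(\beta-1)\leq1$. If $\Gamma(R_T)$ is a half-line, then $\beta\leq2$ at its endpoint. There are no feet, or two at which $\Gamma'$ has opposite directions, so that their contributions cancel. In either case, $T$ is not heavy.

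So $T$ is unfolded, and only the zeros of $\Gamma'$ contribute to $c_T$. At such a zero, $\beta-1$ is at most its multiplicity. As $T$ is heavy, $\Gamma'$ has two zeros in $R_T$, counted with multiplicity, and both bounds are attained. Hence $\delta=3$, the image of $R_T$ is a line, and $c_T=1$. Let $A$ be a critical value of $\Gamma$. Its preimage is a triple point with $\beta=3$, or a double and a simple point with $\beta=2$ and $\beta=1$. By (i) and (ii), we get $n_T^\pm(A)=3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:proof-lower}

Exchanging $p$ and $q$ if necessary, we may assume that $\Jac F>0$. Suppose that $F$ is not injective. We reach a contradiction in three parts.

\textbf{Part 1.} \emph{There are exactly two heavy series.} Since $n\geq2$ on an open set, Lemma~\ref{lem:euler} provides a heavy series $T$. Let $L$ and $A$ be as in Proposition~\ref{prp:heavy}. For generic $z$ near $A$, we have $n(z)\geq c_T(z)+2$. By Lemma~\ref{lem:euler} again, there is a second heavy series $T'$, with line $L'$ and point $B$.

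By~\eqref{eq:mass}, there is no third heavy series, and both $T$ and $T'$ have $k=1$. By Lemma~\ref{lem:list}, both are unfolded and have $\omega=3$. Properties (i) and (ii), together with Proposition~\ref{prp:heavy}, then give
\[
n_T^\pm(A)=n_{T'}^\pm(B)=3,\qquad c_T=c_{T'}=1.
\]
In particular, $n(z)\leq3$ for generic $z$. As $\delta$ is odd, $T$ has at least one sheet on each side of every point of $L$. So $B\notin L$, since otherwise $n\geq4$ somewhere near $B$. Likewise, $A\notin L'$. Thus the line $M$ through $A$ and $B$ is transversal to $L$ and $L'$.

The branches of $T$ go to infinity in two opposite directions $\pm e$, and those of $T'$ in directions $\pm e'$. We have $e'\neq\pm e$. Otherwise, the three roots $y_j$ belonging to $T'$ would satisfy $\deg(y_j-\psi)\leq0$, and the left-hand side of~\eqref{eq:balance} would be at most $3\theta+3<0$.

\textbf{Part 2.} \emph{The curve $F^{-1}(M)$ has nine branches at infinity.} This curve is smooth, of degree at most $9$, and $F$ maps each of its connected components homeomorphically onto an open interval of $M$. We orient $M$ from $A$ to $B$, so that each component has an \emph{initial} and a \emph{terminal} end. By (i), three initial and three terminal ends belong to $T$, and $F$ tends to $A$ along them. The same holds for $T'$ and $B$.

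The three components ending at $A$, the three starting at $A$, and the three starting at $B$ are pairwise distinct. So the curve has at least nine real branches at infinity. By B\'ezout's theorem, it has exactly nine, and each is transversal to the line at infinity. Therefore, the two ends of each branch point in opposite directions. Furthermore, there are no other components, so the three that start at $A$ end at $B$. We call them \emph{bridges}.

\textbf{Part 3.} \emph{The bridges cannot be drawn.} Consider the cyclic order of the eighteen ends on a large circle. Since $\Jac F>0$, the preimage of a fixed side of $M$ lies to the left of every component. Hence initial and terminal ends alternate.

The ends belonging to $T$ form two groups of three, in the directions $e$ and $-e$. Each group is consecutive, because an end lying between two of its members also has an expansion $\psi+O(x^\theta)$. So one group, $G_1$, has two initial ends with a terminal end between them. The other, $G_2$, has one initial end between two terminal ones. Similarly, $T'$ has a group $G_1'$ with two terminal ends around an initial one, and a group $G_2'$ with one terminal end between two initial ones. Up to orientation, the cyclic order is $G_1,G_1',G_2,G_2'$.

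Suppose that both bridges leaving $G_1$ ended in $G_1'$. They would enclose only the middle ends of $G_1$ and $G_1'$, which would then lie on one component. This component would start at $B$ and end at $A$, which is impossible. Hence the bridges join $G_1$ to $G_1'$, $G_1$ to $G_2'$, and $G_2$ to $G_1'$.

Consider the region that is bounded by all three bridges. The ends it contains are the middle ends of $G_1$ and $G_1'$, the two ends of $G_2$ and $G_2'$ that face each other, and the ends in the gap between $G_2$ and $G_2'$. Each of the first four is terminal at $A$ or initial at $B$, so no two of them lie on the same component. They are therefore joined to four ends in the gap. These belong to the three branches that are in neither $T$ nor $T'$, so one branch has both of its ends in the gap. However, the directions of all ends in the gap lie in the closed sector spanned by the directions of $G_2$ and $G_2'$, whose angle is less than $\pi$. This contradicts Part~2, and finishes the proof. \qed

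\end{document}
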